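\documentclass[11pt]{article}
\usepackage{fullpage,amsthm,amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Spanning cubic graphs and subdivisions\\ in graphs without large bipartite holes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that in $n$-vertex graphs without bipartite holes of linear size, the minimum degree threshold for a spanning graph $H$ equals the decycling number of $H$ up to $o(n)$, whenever $H$ is a bounded-degree subdivision or a subcubic graph of large girth. In particular, minimum degree $(\frac14+o(1))n$ forces all cubic graphs of large girth, including expanders. This extends a theorem of Han, Hu, Ping, Wang, Wang and Yang on spanning trees. We also prove that for $k\ge4$ the threshold for transversal $C_k$-factors is $\frac{n}{k-1}$, and not $\frac nk$ as they suspected.
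\end{abstract}

\section{Introduction}

Since Dirac's theorem \cite{Dirac} on Hamilton cycles, much of extremal graph theory has been concerned with the minimum degree that forces a given spanning subgraph. The bandwidth theorem of B\"ottcher, Schacht and Taraz \cite{BST} gives such a condition for all graphs of bounded degree and sublinear bandwidth. The extremal examples for these results are highly structured, and one expects smaller degrees to suffice under a weak pseudorandomness assumption. For hosts with sublinear independence number this was shown by Balogh, Molla and Sharifzadeh \cite{BMS} for triangle factors, and general factors were studied by Chen, Han, Wang and Yang \cite{CHWY}.

Such hosts may still be disconnected when the minimum degree is below $n/2$. To go lower one forbids bipartite holes, which McDiarmid and Yolov \cite{MY} introduced for Hamilton cycles. We use the following version, due to Nenadov and Pehova \cite{NP}: $\alpha^*(G)$ is the largest $t$ for which $G$ has two disjoint $t$-sets with no edge between them. Han, Hu, Ping, Wang, Wang and Yang proved that under this condition the threshold for trees is zero.

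\begin{theorem}[\cite{HHPWWY}]\label{trees}
For all $\varepsilon>0$ and $\Delta\in\mathbb N$ there is $\alpha>0$ such that, for large $n$, every $n$-vertex graph $G$ with $\delta(G)\ge\varepsilon n$ and $\alpha^*(G)<\alpha n$ contains all $n$-vertex trees of maximum degree at most $\Delta$.
\end{theorem}

We ask what the threshold is when the spanning graph has cycles. The \emph{decycling number} $\nabla(H)$ is the least number of vertices whose removal turns $H$ into a forest. By a \emph{subdivision} we mean a graph obtained from a simple graph by replacing every edge with a path of length at least two. Our main result is the following.

\begin{theorem}\label{main}
For all $\varepsilon>0$ and $\Delta\ge3$ there exist $\alpha>0$ and $g\in\mathbb N$ such that the following holds for sufficiently large $n$. Let $H$ be an $n$-vertex graph such that either
\begin{enumerate}
\item[(a)] $\Delta(H)\le\Delta$ and every component of $H$ is a tree, a cycle of length at least four, or a subdivision; or
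\item[(b)] $\Delta(H)\le3$ and $H$ has girth at least $g$.
\end{enumerate}
Then every $n$-vertex graph $G$ with $\delta(G)\ge\nabla(H)+\varepsilon n$ and $\alpha^*(G)<\alpha n$ contains $H$.
\end{theorem}

Theorem \ref{trees} is the case $\nabla(H)=0$. The degree condition is asymptotically optimal for each individual $H$.

\begin{proposition}\label{lower}
Let $\varepsilon,\alpha>0$ and $\Delta\in\mathbb N$, and let $n$ be large. For every $n$-vertex graph $H$ with $\Delta(H)\le\Delta$ and $\nabla(H)\ge\varepsilon n$, there is an $n$-vertex graph $G$ with $\delta(G)\ge\nabla(H)-\varepsilon n$ and $\alpha^*(G)<\alpha n$ that does not contain $H$.
\end{proposition}

For example, the threshold for a triangle-free $2$-factor is its number of cycles. Theorem \ref{main} has no bandwidth or separability assumption, so it also applies to expanders.

\begin{corollary}\label{cubic}
For every $\varepsilon>0$ there exist $\alpha>0$ and $g\in\mathbb N$ such that, for large $n$, every $n$-vertex graph $G$ with $\delta(G)\ge(\frac14+\varepsilon)n$ and $\alpha^*(G)<\alpha n$ contains all $n$-vertex cubic graphs of girth at least $g$. The constant $\frac14$ is optimal for each of these graphs.
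\end{corollary}

The results transfer to randomly perturbed graphs, because $\alpha^*(G(n,C/n))<\alpha n$ holds a.a.s.\ for large $C$. Thus $G\cup G(n,C/n)$ a.a.s.\ contains, simultaneously, all $H$ as in Theorem \ref{main} with $\nabla(H)\le\delta(G)-\varepsilon n$. For trees this is due to B\"ottcher et al.\ \cite{BHKMPP}. Cycle factors in this model were studied by B\"ottcher, Parczyk, Sgueglia and Skokan \cite{BPSS}.

Our second theorem settles a problem raised in \cite{HHPWWY}. Let $G$ be a spanning subgraph of the $n$-blow-up of $C_k$. Write $\bar\delta(G)$ for the least minimum degree of the bipartite graphs between consecutive parts, and $\alpha^*_{\rm b}(G)$ for the largest $t$ such that two consecutive parts contain $t$-sets with no edge between them. A \emph{transversal $C_k$-factor} consists of $n$ disjoint $k$-cycles, each meeting every part.

When $\alpha^*_{\rm b}(G)=o(n)$, the condition $\bar\delta(G)\ge(\frac2k+o(1))n$ forces such a factor. This was proved in \cite{HHPWWY} for $k\in4\mathbb N$ and by He, Nie and Yang \cite{HNY} for all $k\ge4$. On the basis of a space barrier, the authors of \cite{HHPWWY} suspected that the right constant is $\frac1k$. For $k=3$ a lower bound of $\frac12$ is given in \cite{HNY}. We determine the constant for every $k\ge4$.

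\begin{theorem}\label{trans}
For all $k\ge4$ and $\varepsilon>0$ there is $\alpha>0$ such that, for large $n$, every spanning subgraph $G$ of the $n$-blow-up of $C_k$ with $\bar\delta(G)\ge(\frac1{k-1}+\varepsilon)n$ and $\alpha^*_{\rm b}(G)<\alpha n$ has a transversal $C_k$-factor. With $\frac1{k-1}-\varepsilon$ in place of $\frac1{k-1}+\varepsilon$, this fails for every $\alpha>0$.
\end{theorem}

Two problems remain beyond our methods. We do not determine the threshold for every bounded-degree $H$; Section \ref{sec:lower} shows that it can exceed $\nabla(H)$ in the presence of triangles or large degrees. We also do not decide whether the linear minimum degree in Theorem \ref{trees} can be replaced by constant vertex expansion, in the sense of Johannsen, Krivelevich and Samotij \cite{JKS}. The spectral version of that question was recently settled by Chen and Zhang \cite{CZ}.

\section{Proof strategy and Preliminaries}

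\subsection{Notation}

We treat both theorems in one setting. Let $k=1$ or $k\ge4$. A graph is \emph{$k$-coloured} if its vertex set is split into classes of size $n$, indexed by colours $a\in\mathbb Z_k$, and every edge joins two vertices of consecutive colours $a$ and $a+1$. For $k=1$ this is an arbitrary $n$-vertex graph, and we put $\bar\delta=\delta$ and $\alpha^*_{\rm b}=\alpha^*$. Constants in a hierarchy $a\ll b$ are chosen from right to left.

\subsection{Regularity and trees}

A pair $(A,B)$ of disjoint vertex sets is \emph{$(\xi,d)$-regular} if its density is at least $d$ and differs by at most $\xi$ from the density of $(A',B')$, whenever $A'\subseteq A$ and $B'\subseteq B$ satisfy $|A'|\ge\xi|A|$ and $|B'|\ge\xi|B|$.

\begin{fact}\label{typical}
If $(A,B)$ is $(\xi,d)$-regular, $\xi\le d/2$, and $S\subseteq B$ has size at least $\xi|B|$, then all but at most $\xi|A|$ vertices of $A$ have at least $d|S|/2$ neighbours in $S$.
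\end{fact}

A \emph{$(\xi,d)$-partition} of a $k$-coloured graph splits every colour class into $r$ \emph{clusters} of a common size $N$ and at most $\xi n$ \emph{exceptional} vertices. Its \emph{reduced graph} $R$ joins two clusters when they form a $(\xi,d)$-regular pair. The next lemma is a standard consequence of the degree form of the regularity lemma \cite{KS}.

\begin{lemma}\label{reg}
Let $1/n\ll1/M\ll\xi\ll d,1/k$. Every $k$-coloured graph $G$ with $\bar\delta(G)\ge\delta n$ has a $(\xi,d)$-partition with $r\le M$ and $\bar\delta(R)\ge(\delta-3kd)r$.
\end{lemma}

We often assign $t$ vertices to clusters one at a time, where each has at least $\delta r$ admissible clusters at its turn. We do so \emph{evenly} if we always pick an admissible cluster that has received the fewest of these vertices. Each cluster then receives at most $1+t/(\delta r)$ of them.

The hole condition is used only through the following lemma. Its version for paths appears in \cite{HHPWWY}.

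\begin{lemma}\label{tree}
Let $G$ and $H$ be $k$-coloured, with $\alpha^*_{\rm b}(G)<m$ for an integer $m$, and let $T\subseteq H$ be a tree on at most $s$ vertices. Give each $x\in V(T)$ a list of at least $s^2m$ vertices of $G$ of the same colour as $x$. Then $T$ embeds in $G$ with every vertex in its list.
\end{lemma}

\begin{proof}
Pass to disjoint lists of size $sm$ and root $T$. Working upwards from the leaves, discard from the list of $x$ every vertex that has no neighbour in the remaining list of some child of $x$. Inductively each child retains at least $m$ vertices, so it causes fewer than $m$ discards. Hence $x$ also retains at least $m$ vertices. Now embed $T$ from the root downwards.
\end{proof}

Our constructions use the following random graph.

\begin{fact}\label{random}
Fix $k$, $\ell$ and $\alpha>0$. Let $\Gamma$ be the $k$-coloured graph containing each permitted pair independently with probability $p=(\log n)/n$. Then a.a.s.\ $\Delta(\Gamma)\le\log^2n$, there are at most $\sqrt n$ cycles of length at most $\ell$, and $\alpha^*_{\rm b}(\Gamma)<\alpha n/2$. After deleting an edge from each of these cycles we still have $\alpha^*_{\rm b}<\alpha n$.
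\end{fact}

The three properties follow from Chernoff's inequality, Markov's inequality and the union bound $4^{kn}(1-p)^{\alpha^2n^2/4}=o(1)$.

\subsection{Proof overview}

We cut $H$ into trees of bounded size. The edges inside these trees are supplied by the hole condition, and only the edges between them have to lie in dense regular pairs.

\begin{definition}
Partition $V(H)$ into \emph{pieces}, each inducing a tree on at most $s$ vertices. A piece is \emph{clean} if no vertex outside it has two neighbours in it. The partition is an \emph{$s$-layout} if every vertex that has two neighbours in a piece other than its own lies in a clean piece.

The edges between different pieces are \emph{links}, and they form the \emph{link graph} on $V(H)$. A vertex is \emph{free} if it lies in no link. A vertex is a \emph{buffer} if it is a piece by itself, its neighbours lie in distinct pieces, and its component in the link graph is a tree on at most $s$ vertices.
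\end{definition}

Our main tool is a blow-up lemma in which only the links are mapped to the reduced graph. It is proved in Section \ref{sec:emb}.

\begin{lemma}[Embedding lemma]\label{emb}
Let $1/n\ll\alpha\ll1/M\ll\xi\ll d\ll\mu,\delta,1/k,1/\Delta,1/s$, and let $G$ and $H$ be $k$-coloured. Suppose that
\begin{enumerate}
\item $\bar\delta(G)\ge2\delta n$, $\alpha^*_{\rm b}(G)<\alpha n$, and $G$ has a $(\xi,d)$-partition with $r\le M$ and $\bar\delta(R)\ge\delta r$;
\item $\Delta(H)\le\Delta$, and $H$ has an $s$-layout with at least $\mu n$ buffers of each colour;
\item there is a colour-preserving map $h$ from the non-free vertices of $H$ to the clusters that sends links to edges of $R$ and sends at most $(1-\mu)N$ vertices to each cluster.
\end{enumerate}
Then $H$ has a colour-preserving embedding in $G$.
\end{lemma}

For Theorem \ref{main} we find a layout whose link graph is bipartite, has small components, and has one side of size about $\nabla(H)$. This is possible even when $H$ is an expander. A minimax argument then maps the link graph into any reduced graph of the corresponding minimum degree. For Theorem \ref{trans} we use two links per cycle, as in \cite{HHPWWY}, and solve the resulting fractional problem.

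\section{Proof of the main theorem}

\subsection{Finding a layout}

\begin{lemma}\label{layout}
Let $1/n\ll\mu\ll1/s\ll\varepsilon,1/\Delta$ and $g=s+2$. Every $H$ as in Theorem \ref{main} has an $s$-layout with at least $\mu n$ buffers and at least $\mu n$ free vertices such that
\begin{enumerate}
\item every component of the link graph has at most $n^{3/4}$ vertices;
\item some set $U$ of size at most $\nabla(H)+\varepsilon n/2$ contains exactly one end of every link.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose an integer $t$ with $1/s\ll1/t\ll\varepsilon,1/\Delta$.

\medskip\noindent\textbf{Case 1.} $H$ satisfies (a).

In a decycling set of a subdivision, a subdividing vertex can be replaced by an end of its path. So $H$ has a minimum decycling set $U_0$ consisting of one vertex of each cycle component and of original vertices of the other subdivisions. Then $U_0$ is independent and all its neighbours have degree two.

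Let $Y=V(H)\setminus(U_0\cup N(U_0))$. By minimality, each $u\in U_0$ lies on a cycle containing no other vertex of $U_0$. This cycle has length at least four, so the vertex two steps from $u$ along it has two neighbours outside $U_0$ and therefore belongs to $Y$. Thus $|U_0|\le\Delta^2|Y|$, and
\[
n\le|Y|+(\Delta+1)|U_0|\le(\Delta+1)^3|Y|.
\]

Root each tree of $H[Y]$, classify the vertices of $Y$ by depth modulo $t$, and let $U_1$ be a smallest class. Fix an order on $U_0$. We declare the following edges to be links: those from $U_1$ to their children in $H[Y]$, and for each $x\in N(U_0)$ the edge to its first neighbour in $U_0$. They form vertex-disjoint stars with centres in $U_0\cup U_1$.

The pieces are the components left after deleting the links. A piece of the first kind is a vertex $u\in U_0$ together with those of its neighbours that have an earlier neighbour in $U_0$. A piece of the second kind is any other piece; it is a subtree of the forest $H-U_0$ with at most $(\Delta+1)^t$ vertices.

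Pieces of the first kind are clean, since otherwise some $4$-cycle would contain two vertices of $U_0$, whereas every $4$-cycle of $H$ is a component. A vertex in a piece of the second kind has at most one neighbour in $U_0$ and no other neighbour in a piece of the first kind. It also has at most one neighbour in any other subtree of $H-U_0$. So we have an $s$-layout. At least $|Y|-(\Delta+1)n/t\ge|Y|/2$ vertices of $Y$ are free.

Choose a set $Z$ of $\lceil\mu n\rceil$ of these free vertices at pairwise distance at least five, and turn all edges at $Z$ into links. This only splits pieces of the second kind, so we still have a layout. Each $z\in Z$ is now a piece, and its neighbours lie in distinct pieces. Its link component consists of $z$, its neighbours and the stars containing them. This is a tree unless two neighbours of $z$ lie in the same star.

In that exceptional case $z$ lies in a $4$-cycle component $zxux'$ with $u\in U_0$. We then use the clean pieces $\{z\}$, $\{x,u\}$ and $\{x'\}$, whose links form a path. Now every $z\in Z$ is a buffer, and the link graph is a forest with components of size at most $s$.

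Let $U$ consist of one bipartition class of each link component meeting $Z$ and the centres of the other stars. Then $|U|\le\nabla(H)+n/t+s|Z|$. At least $|Y|/2-(\Delta+1)|Z|\ge\mu n$ vertices remain free.

\medskip\noindent\textbf{Case 2.} $H$ satisfies (b).

All pieces below are connected and have size bounded in terms of $t$, hence at most $s$. As the girth is at least $s+2$, they induce trees and are clean, so each partition we construct is a layout.

Start with a minimum decycling set $U$. Root the trees of $H-U$ and add to $U$ a smallest class of depths modulo $t$. Now $|U|\le\nabla(H)+n/t$, and the components of $H-U$ have at most $3^t$ vertices.

Perform the following operation twice: among the vertices of degree at least two in $H[U]$, choose a maximal independent set and remove it from $U$. Each removed vertex had at most one neighbour outside $U$, so the bound on the components of $H-U$ grows by a factor of at most four. Each remaining vertex of degree at least two in $H[U]$ loses a neighbour. After the two operations $H[U]$ has maximum degree at most one. Take the components of $H[U]$ and of $H-U$ as pieces. Every link has exactly one end in $U$, and merging pieces preserves this.

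A vertex lying in three links is a piece by itself. Merge each such vertex of $U$ into the piece of one of its neighbours. Then do the same for each vertex outside $U$ that still lies in three links. In each round the vertices being merged are pairwise non-adjacent, so pieces grow by a factor of at most four. The link graph now has maximum degree at most two.

Take a maximal family of disjoint paths with $\lceil n^{2/3}\rceil$ vertices in the link graph. It has at most $n^{1/3}$ members, so we can greedily choose a link on each member such that no piece meets two chosen links. Merge the two pieces joined by each chosen link. A path in the new link graph contains no member of the family, and can meet members only in an initial and a final segment. By maximality it has at most $3\lceil n^{2/3}\rceil$ vertices. This gives the first property.

Finally choose $2\lceil\mu n\rceil$ vertices so far apart that no piece meets two of the balls of radius two around them. For each chosen vertex $z$, merge all pieces meeting its ball. Then $z$ and its neighbours are free. For half of the chosen $z$, split the merged piece into $\{z\}$ and the components of the rest, put $z$ into $U$, and remove its neighbours from $U$. The link component of $z$ is now the star at $z$, so $z$ is a buffer. The other chosen vertices stay free, and $|U|\le\nabla(H)+n/t+\lceil\mu n\rceil$.
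\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
Choose
\[
1/n\ll\alpha\ll1/M\ll\xi\ll d\ll\mu\ll1/s\ll\varepsilon,1/\Delta
\]
and put $g=s+2$. Take the layout and the set $U$ from Lemma \ref{layout}. Remove all free vertices from $U$, and let $U'$ be the set of non-free vertices outside $U$. Lemma \ref{reg} with $k=1$ gives a reduced graph $R$ with $\delta(R)\ge\sigma r$, where $\sigma=\nabla(H)/n+\varepsilon-3d$. We have
\[
|U|\le(1-\mu)\sigma n\qquad\text{and}\qquad|U|+|U'|\le(1-\mu)n.
\]

Let $y$ be a non-negative weighting of the clusters with total weight one. Let $B$ be a lightest cluster and $A$ a lightest neighbour of $B$. Then $\sigma r(y_A-y_B)+ry_B\le1$, so
\[
|U|y_A+|U'|y_B=|U|(y_A-y_B)+(|U|+|U'|)y_B\le(1-\mu)n/r.
\]
By the minimax theorem there is a random ordered edge $(A,B)$ of $R$ such that every cluster $V$ satisfies
\[
|U|\,\mathbb P(A=V)+|U'|\,\mathbb P(B=V)\le(1-\mu)n/r.
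\]

Sample $(A,B)$ independently for each non-trivial link component. Send its vertices in $U$ to $A$ and its vertices in $U'$ to $B$. The number of vertices sent to a given cluster has mean at most $(1-\mu)n/r$ and variance at most $n^{7/4}$. By Chebyshev's inequality, with positive probability every cluster receives at most $(1-\mu/2)N$ vertices. Lemma \ref{emb}, with $\delta=\varepsilon/2$ and with $\mu/2$ in place of $\mu$, embeds $H$ in $G$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cubic}]
By Theorem \ref{main} and Proposition \ref{lower}, it suffices to show that $n/4\le\nabla(H)\le n/4+2n/g$ for a cubic graph $H$ of girth at least $g$. Bounds of this form go back to Speckenmeyer \cite{Sp}; we include the short argument. A decycling set $U$ satisfies $3n/2-3|U|\le n-|U|$, which gives the lower bound.

For the upper bound we may assume that $H$ is connected. Let $J$ be maximal among the independent sets for which $H-J$ is connected. Counting the edges of $H-J$ gives $|J|\le n/4+1/2$. If two cycles of $H-J$ met, they would share an edge. Their union would then be $2$-connected with a vertex of degree three, which could be added to $J$. So the cycles of $H-J$ are disjoint, and $\nabla(H)\le|J|+n/g\le n/4+2n/g$.
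\end{proof}

\subsection{Lower bounds}\label{sec:lower}

\begin{proof}[Proof of Proposition \ref{lower}]
Let $\Gamma$ be the random graph of Fact \ref{random} with $k=1$ and $\ell=\lceil4/\varepsilon\rceil$. Form $G$ by joining $\lceil\nabla(H)-\varepsilon n\rceil$ vertices to all other vertices. If $H\subseteq G$, then $\Gamma$ contains $H-U$ for some set $U$ with $\nabla(H-U)\ge\varepsilon n-1$.

Let $H'$ be the union of the components of $H-U$ that contain cycles, and let $q$ be their number. Then $e(H')-v(H')+q\ge\nabla(H')\ge\varepsilon n-1$. If $q\ge\varepsilon n/2$, then $\Gamma$ has at least $\varepsilon n/4$ cycles of length at most $\ell$, which a.a.s.\ does not happen. Otherwise $e(H')-v(H')\ge\varepsilon n/3$. The probability that $\Gamma$ contains such an $H'$ for some $U$ is at most $2^n(\log n)^{\Delta n}n^{-\varepsilon n/3}=o(1)$.
\end{proof}

Triangles cannot be allowed in (a). Make $\Gamma$ triangle-free as in Fact \ref{random}, and split its vertices into two nearly equal parts whose sizes are not divisible by three. Add every pair inside a part that has no common neighbour in $\Gamma$. The minimum degree is $(\frac12-o(1))n$, and no triangle meets both parts. So there is no triangle factor, although a triangle factor has decycling number $n/3$.

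Arbitrary degrees cannot be allowed in (b). Let $H$ be a bipartite Ramanujan graph \cite{LPS} of large fixed degree $\Delta$ and growing girth, so that every bisection has at least $2n$ edges. Delete one side, except for $n/(2\Delta^2)$ vertices with disjoint neighbourhoods. This shows that $\nabla(H)\le n/2-n/(2\Delta^2)$. However, the union of $\Gamma$ with two disjoint copies of $K_{n/2}$ contains $H$ with probability at most $n!\,p^{2n}=o(1)$.

\section{Transversal $C_k$-factors}

\subsection{The construction}

We first prove the second assertion of Theorem \ref{trans}. Let the parts be $W_1,\dots,W_k$, and choose $U_a\subseteq W_a$ of size $u=\lceil n/(k-1)\rceil-1$ for each $a$. Define a graph $D$ as follows. For $1\le a<k$, join $x\in W_a$ to $y\in W_{a+1}$ if $x\in U_a$ or $y\in U_{a+1}$. Join $U_k$ completely to $U_1$, and $W_k\setminus U_k$ completely to $W_1\setminus U_1$. Then $\bar\delta(D)=u$.

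By Fact \ref{random}, there is a $k$-coloured graph $\Gamma$ on these parts with no $k$-cycle, with $\Delta(\Gamma)\le\log^2n$ and with $\alpha^*_{\rm b}(\Gamma)<\alpha n$. Let $G$ consist of $\Gamma$ and those edges of $D$ whose ends are not joined by a path of length $k-1$ in $\Gamma$. Then $\bar\delta(G)\ge u-o(n)$ and $\alpha^*_{\rm b}(G)<\alpha n$, and every transversal cycle of $G$ has at least two edges in $D$.

Suppose that a transversal cycle $v_1\cdots v_k$ avoids $U_1\cup\dots\cup U_{k-1}$. Its only possible edge in $D$ is $v_{k-1}v_k$ if $v_k\in U_k$, and $v_kv_1$ if $v_k\notin U_k$. This is impossible. Every transversal cycle therefore meets a fixed set of $(k-1)u<n$ vertices, and $G$ has no transversal $C_k$-factor.

\subsection{A fractional tiling}

Let $k\ge4$ and $\sigma=\frac1{k-1}+\frac\varepsilon2$. Let $R$ be a reduced graph with $r$ clusters of each colour and $\bar\delta(R)\ge\sigma r$. A \emph{configuration} consists of two distinct edges of $C_k$ and a colour-preserving assignment of clusters to their three or four ends, under which both become edges of $R$. Given weights on the clusters, the weight of a configuration or of an edge is the total weight of its clusters.

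\begin{lemma}\label{dual}
Suppose that the weights are non-negative with total $T$, and that each colour $a$ has a cluster $O_a$ of weight zero. Then some configuration has weight at most $T/((k-1)\sigma r)$.
\end{lemma}

\begin{proof}
We may assume that the lightest configuration has weight one, and must show that $T\ge(k-1)\sigma r$. Let $T_a$ be the total weight in colour $a$, and let $c_a$ be the least weight of an edge between colours $a$ and $a+1$.

Write $\min\{1,c_{a-1}+c_a\}=w+w'$ with $0\le w\le c_{a-1}$ and $0\le w'\le c_a$. In colour $a$, a neighbour of $O_{a-1}$ has weight at least $w$, and a neighbour of $O_{a+1}$ has weight at least $w'$. A common neighbour gives a configuration, so it has weight at least $1\ge w+w'$. Summing gives
\begin{equation}\label{Ta}
T_a\ge\sigma r\min\{1,c_{a-1}+c_a\}.
\end{equation}

Rotate the colours so that $c_0$ is smallest, and let $a\notin\{0,1\}$. Since $k\ge4$, one of $\{a-1,a\}$ and $\{a,a+1\}$ is disjoint from $\{0,1\}$. Hence one of $c_{a-1},c_a$ is at least $1-c_0$, and the other is at least $c_0$. By \eqref{Ta}, $T_a\ge\sigma r$ for these $k-2$ colours.

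The edges $\{-1,0\}$ and $\{1,2\}$ are also disjoint. So the lightest neighbour of $O_{-1}$ in colour $0$ and the lightest neighbour of $O_2$ in colour $1$ have total weight at least one. Thus $T_0+T_1\ge\sigma r$.
\end{proof}

The embedding lemma needs some spare room in every cluster.

\begin{lemma}\label{slack}
Let $\lambda\ll\varepsilon,1/k$. There is a random configuration that contains each cluster with probability at most $(1-\lambda/k)/r$.
\end{lemma}

\begin{proof}
Consider any non-negative weights. Let $m_a$ be the least weight in colour $a$, and put $m=\sum_am_a$. Subtract $m_a$ from every weight in colour $a$, and let the new weights have total $rw$. The original total is $r(m+w)$.

By Lemma \ref{dual}, some configuration has original weight at most $m+w/(1+\varepsilon)$. For a second configuration choose $a$ with $m_a$ largest. Take a lightest cluster of colour $a+2$ and its lightest neighbours of colours $a+1$ and $a+3$. This avoids colour $a$, so its original weight is at most $(1-1/k)m+w/\sigma$.

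Average these bounds with coefficients $1-\lambda$ and $\lambda$. One of the two configurations has weight at most
\[
\Bigl(1-\frac\lambda k\Bigr)m+\Bigl(\frac1{1+\varepsilon}+\lambda k\Bigr)w\le\Bigl(1-\frac\lambda k\Bigr)(m+w).
\]
The minimax theorem completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{trans}}

\begin{proof}[Proof of Theorem \ref{trans}]
It remains to prove the first assertion. Choose
\[
1/n\ll\alpha\ll1/M\ll\xi\ll d\ll\mu\ll\lambda\ll\varepsilon,1/k.
\]
Lemma \ref{reg} gives a reduced graph $R$ with $\bar\delta(R)\ge\sigma r$. Let $H$ consist of $n$ disjoint copies of $C_k$, coloured in cyclic order. We define a $k$-layout and the map $h$ together.

For each colour $a$ set aside $\lceil\mu n\rceil$ cycles. In each of them the pieces are the vertex of colour $a$, the vertex of colour $a+1$, and the remaining path. These pieces are clean and the links form a path on four vertices, so the vertex of colour $a$ is a buffer. Assign these link paths evenly along edges of $R$.

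For every other cycle choose a configuration independently as in Lemma \ref{slack}. Its two edges become the links, and their ends are assigned to its clusters. There are two pieces. A vertex with two neighbours in the other piece is a piece by itself, which is clean. So we have a layout.

By Chernoff's inequality, with positive probability each cluster receives at most
\[
(1-\lambda/k+5k^2\mu+o(1))\,n/r\le(1-\mu)N
\]
vertices. Lemma \ref{emb} with $\delta=1/(2k)$ gives a transversal $C_k$-factor.
\end{proof}

\section{Proof of the embedding lemma}\label{sec:emb}

We follow the scheme of Koml\'os, S\'ark\"ozy and Szemer\'edi \cite{KSS}: a random greedy embedding, followed by a matching for the buffers. As in \cite{ABHKP}, a reserve serves the vertices that run short of candidates. The difference is that each step embeds a whole piece by means of Lemma \ref{tree}.

Choose $\xi\ll\theta\ll\rho\ll\gamma\ll d$, and put $c=(d/2)^\Delta$ and $b=3\lceil\gamma N\rceil$. Note that $N\ge n/(2M)$, so $\lceil\alpha n\rceil\le\xi N$.

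\subsection{Preparation}

In each cluster $V$ choose a \emph{reserve} $V^*$ of size $\lceil\gamma N\rceil$. Call $V$ \emph{rich} for a vertex $v$ if $v$ has at least $d|V^*|/2$ neighbours in $V^*$. By a random choice, we may assume that $V$ is rich for every vertex with at least $dN$ neighbours in $V$. Since $\bar\delta(G)\ge2\delta n$, every vertex has at least $\delta r$ rich clusters in each colour consecutive to its own.

For each cluster $V$ choose a set $Z_V$ of $b$ buffers of the colour of $V$, so that all vertices of $Z=\bigcup_VZ_V$ lie in distinct link components. These components are trees. Redefine $h$ on them by sending $Z_V$ to $V$ and assigning the other vertices evenly along edges of $R$, working outwards from $Z$.

Let $\mathcal P_0$ be the family of pieces containing a neighbour of $Z$. Obtain $\mathcal P$ from $\mathcal P_0$ by adding every piece that contains a vertex with two neighbours in another piece belonging to $\mathcal P_0$. The added pieces are clean. No piece of $\mathcal P$ meets $Z$, because $Z$ is independent and a buffer has at most one neighbour in each piece. Assign the still unassigned vertices in the pieces of $\mathcal P$ evenly to clusters of their colours.

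These steps involve $O_{k,s,\Delta}(\gamma n)$ vertices, so now each cluster has at most $(1-2\mu/3)N$ vertices assigned to it.

\subsection{The embedding process}

For an assigned but unembedded vertex $y$, let $C(y)$ be the set of vertices of $h(y)$, used or not, that are adjacent to the images of all embedded neighbours of $y$. We freeze $C(y)$ just before $y$ is embedded. We maintain
\begin{equation}\label{inv}
|C(y)\cap h(y)^*|\ge(d/2)^j\gamma N\ge c\gamma N
\end{equation}
for unembedded $y$, where $j$ is the number of its embedded neighbours. The process halts if more than $\rho N$ vertices of some reserve have been used.

Pieces will be embedded in an order with the following property.
\begin{itemize}
\item[$(*)$] When a piece $P$ is embedded, no unembedded vertex outside $P$ has two neighbours in $P$.
\end{itemize}

To embed $P$, give each $x\in P$ a list. If $C(x)$ has at least $2\rho N$ unused vertices outside the reserve, these form the list. Otherwise call $x$ \emph{late}, and let its list consist of the unused vertices of $C(x)\cap h(x)^*$. By \eqref{inv}, this also has size at least $2\rho N$.

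For each unembedded neighbour $y\notin P$ of $x$, delete from the list of $x$ all vertices adjacent to less than a $d/2$ fraction of $C(y)\cap h(y)^*$. As $xy$ is a link, Fact \ref{typical} shows that at most $\Delta\xi N$ vertices are deleted in total. So at least $\rho N$ remain.

Applying Lemma \ref{tree} repeatedly, we find at least $\rho N/(2s)$ vertex-disjoint embeddings of $P$ that respect the lists. Choose one uniformly at random. By $(*)$ this preserves \eqref{inv}. Conditional on the past, for all $x\in P$ and $v\in V(G)$,
\begin{equation}\label{spread}
\mathbb P(x\text{ is mapped to }v)\le\frac{2s}{\rho N}.
\end{equation}

\noindent\textbf{Phase 1.} Embed the pieces of $\mathcal P$, the clean ones first. Property $(*)$ holds by the definition of $\mathcal P$. The sets $C(z)$ for $z\in Z$ are now final. Call $v\in V$ \emph{poor} if it lies in $C(z)$ for fewer than $\rho N$ vertices $z\in Z_V$. Halt if some cluster has at least $\theta N$ poor vertices.

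\medskip\noindent\textbf{Phase 2.} Let $X$ consist of the exceptional vertices and the unused poor vertices, so $|X|\le2k\theta n$. For each $v\in X$ choose a buffer $z_v$ of the same colour, so that the link components of the $z_v$ are distinct and avoid both $Z$ and the pieces of $\mathcal P$. This is possible since $\gamma\ll\mu$. No vertex of these components has an embedded neighbour yet.

Embed $z_v$ at $v$; it no longer counts as assigned to a cluster. Reassign the other vertices of these components evenly, sending the neighbours of $z_v$ to clusters rich for $v$ and continuing outwards along edges of $R$. Each cluster receives at most $\sqrt\theta N$ of these vertices, and \eqref{inv} still holds.

Each cluster $V$ now has at most $(1-\mu/2)N\le|V\setminus X|$ assigned vertices. Apart from the $z_v$, all unassigned vertices are free. Since the colour classes of $G$ and $H$ have equal sizes, we can distribute these free vertices so that exactly $|V\setminus X|$ vertices are assigned to each $V$.

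\medskip\noindent\textbf{Phase 3.} Embed all remaining pieces outside $Z$, the clean ones first. Property $(*)$ holds by the definitions of a layout and of a buffer.

\subsection{Analysis}

Call a vertex of $H$ \emph{ordinary} if it is not adjacent to any $z_v$ chosen so far.

\begin{claim}\label{good}
With positive probability the following holds throughout the process. For every cluster $V$ and every $S\subseteq V$ with $|S|\ge\theta N$, all but at most $\theta N$ ordinary vertices $y$ assigned to $V$ satisfy $|C(y)\cap S|\ge c|S|$.
\end{claim}

\begin{proof}
Fix $V$ and $S$. Call a random step \emph{relevant} if the piece being embedded has an unembedded neighbour $y$ outside it that is assigned to $V$. Such a vertex $y$ is never reassigned, so there are at most $\Delta N$ relevant steps. A relevant step is \emph{bad} if, for some such $y$ with $|C(y)\cap S|\ge c|S|$, less than a $d/2$ fraction of $C(y)\cap S$ survives the step.

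A step affects at most $s\Delta$ vertices $y$, and $c|S|\ge\xi N$. By $(*)$, Fact \ref{typical} and \eqref{spread}, each relevant step is bad with conditional probability at most $2s^2\Delta\xi/\rho\le\sqrt\xi$. Hence the probability of at least $\theta N/(s\Delta)$ bad steps is at most
\[
2^{\Delta N}\xi^{\theta N/(2s\Delta)}\le4^{-N}.
\]
As $c=(d/2)^\Delta$, every ordinary $y$ with $|C(y)\cap S|<c|S|$ has been affected by a bad step. A union bound over the at most $kr2^N$ pairs $(V,S)$ proves the claim.
\end{proof}

Fix an outcome satisfying Claim \ref{good}. We check that the process does not halt. If the set $S$ of poor vertices of $V$ had size at least $\theta N$, then
\[
\rho N|S|>\sum_{z\in Z_V}|C(z)\cap S|\ge(b-\theta N)c|S|,
\]
contrary to $\rho\ll\gamma,d$.

At any moment $V$ has at least $b$ unused vertices, because $Z_V$ is unembedded. So the set $S$ of unused vertices of $V\setminus V^*$ has size at least $2\gamma N$. This set only shrinks, so every late vertex $x$ embedded in $V$ so far satisfies $|C(x)\cap S|<2\rho N<c|S|$. By Claim \ref{good}, there are at most $\theta N+\sqrt\theta N$ such vertices. The reserve is used only by late vertices and by the fewer than $\theta N$ vertices of $X\cap V$. Thus at most $3\sqrt\theta N<\rho N$ of its vertices are ever used, and the process reaches the end of Phase 3.

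It remains to embed $Z$. The set $V'$ of unused vertices in a cluster $V$ has size exactly $b$ and contains no poor vertex. Join $v\in V'$ to $z\in Z_V$ when $v\in C(z)$. We verify Hall's condition for a non-empty set $S\subseteq V'$.
\begin{itemize}
\item If $|S|\le\rho N$, then any one vertex of $S$ has at least $|S|$ neighbours.
\item If $\rho N<|S|\le b-\theta N$, then Claim \ref{good} gives at least $b-\theta N$ neighbours.
\item If $|S|>b-\theta N$, then $S$ meets every $C(z)$, since \eqref{inv} gives $|C(z)\cap V'|\ge(c\gamma-\rho)N>\theta N$.
\end{itemize}
So there is a perfect matching in every cluster. As $Z$ is independent, these matchings complete a colour-preserving embedding of $H$ in $G$. This proves Lemma \ref{emb}.\qed

\begin{thebibliography}{99}

\bibitem{ABHKP} P.~Allen, J.~B\"ottcher, H.~H\`an, Y.~Kohayakawa and Y.~Person. Blow-up lemmas for sparse graphs. arXiv:1612.00622.

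\bibitem{BMS} J.~Balogh, T.~Molla and M.~Sharifzadeh. Triangle factors of graphs without large independent sets and of weighted graphs. \emph{Random Structures Algorithms} 49, 2016.

\bibitem{BHKMPP} J.~B\"ottcher, J.~Han, Y.~Kohayakawa, R.~Montgomery, O.~Parczyk and Y.~Person. Universality for bounded degree spanning trees in randomly perturbed graphs. \emph{Random Structures Algorithms} 55, 2019.

\bibitem{BPSS} J.~B\"ottcher, O.~Parczyk, A.~Sgueglia and J.~Skokan. Cycle factors in randomly perturbed graphs. \emph{Procedia Comput. Sci.} 195, 2021.

\bibitem{BST} J.~B\"ottcher, M.~Schacht and A.~Taraz. Proof of the bandwidth conjecture of Bollob\'as and Koml\'os. \emph{Math. Ann.} 343, 2009.

\bibitem{CHWY} M.~Chen, J.~Han, G.~Wang and D.~Yang. $H$-factors in graphs with small independence number. \emph{J. Combin. Theory Ser. B} 169, 2024.

\bibitem{CZ} Z.~Chen and X.-D.~Zhang. On the Alon--Krivelevich--Sudakov conjecture for spanning trees. arXiv:2612.32737.

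\bibitem{Dirac} G.~A.~Dirac. Some theorems on abstract graphs. \emph{Proc. London Math. Soc.} 2, 1952.

\bibitem{HHPWWY} J.~Han, J.~Hu, L.~Ping, G.~Wang, Y.~Wang and D.~Yang. Spanning trees in graphs without large bipartite holes. arXiv preprint, 2023.

\bibitem{HNY} X.~He, X.~Nie and D.~Yang. Transversal tilings in $k$-partite graphs without large holes. arXiv:2602.10578.

\bibitem{JKS} D.~Johannsen, M.~Krivelevich and W.~Samotij. Expanders are universal for the class of all spanning trees. \emph{Combin. Probab. Comput.} 22, 2013.

\bibitem{KSS} J.~Koml\'os, G.~N.~S\'ark\"ozy and E.~Szemer\'edi. Blow-up lemma. \emph{Combinatorica} 17, 1997.

\bibitem{KS} J.~Koml\'os and M.~Simonovits. Szemer\'edi's regularity lemma and its applications in graph theory. In \emph{Combinatorics, Paul Erd\H{o}s is Eighty}, Vol.~2, 1996.

\bibitem{LPS} A.~Lubotzky, R.~Phillips and P.~Sarnak. Ramanujan graphs. \emph{Combinatorica} 8, 1988.

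\bibitem{MY} C.~McDiarmid and N.~Yolov. Hamilton cycles, minimum degree, and bipartite holes. \emph{J. Graph Theory} 86, 2017.

\bibitem{NP} R.~Nenadov and Y.~Pehova. On a Ramsey--Tur\'an variant of the Hajnal--Szemer\'edi theorem. \emph{SIAM J. Discrete Math.} 34, 2020.

\bibitem{Sp} E.~Speckenmeyer. On feedback vertex sets and nonseparating independent sets in cubic graphs. \emph{J. Graph Theory} 12, 1988.

\end{thebibliography}

\end{document}
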